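\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{tgpagella}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[ruled]{algorithm2e}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathsf{CC}}
\newcommand{\EX}{\mathbf{E}}

\title{A Short Proof of Optimal Graph Reconstruction\\ by Counting Connected Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A $\CC$-query to a hidden graph names a set of vertices and receives the number of connected components that the set induces. Black, Mazumdar, Saha and Xu proved that the expected number of $\CC$-queries needed to reconstruct a graph with $n$ vertices and $m$ edges is $\Theta(\frac{m\log n}{\log m})$. We give a short, self-contained proof of their theorem. Our algorithm colors the graph, isolates the edges between each pair of color classes by random splitting, and identifies the isolated edges in batches by classical coin weighing. It does not estimate degrees, has no case analysis by degree, and does not call a reconstruction algorithm for additive queries. Its analysis uses only first moments.
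\end{abstract}

\section{Introduction}

In graph reconstruction, an algorithm knows the vertex set of a graph $G=(V,E)$ and must find the edge set with as few oracle calls as possible. Suppose that $G$ has $n$ vertices and at most $m$ edges. The two best understood oracles both take a set $S\subseteq V$ as input.
\begin{itemize}\itemsep0em
\item \emph{Edge-detection queries} reveal whether $S$ is independent. Angluin and Chen \cite{AC08} reconstruct $G$ from $O(m\log n)$ of them.
\item \emph{Additive queries} reveal how many edges $S$ induces. The optimal bound here is $\Theta(\frac{m\log(n^2/m)}{\log m})$ \cite{CK10}, and Mazzawi \cite{Maz10} attains it in polynomial time.
\end{itemize}

\paragraph{Connected Component Count Queries.}
Black, Mazumdar, Saha and Xu \cite{BMSX25} introduced the $\CC$-query, whose answer is the number of connected components of $G[S]$. When $G[S]$ is a forest, this carries the same information as an additive query. An edge that closes a cycle, however, leaves the answer unchanged. The linearity behind the $\log m$ saving for additive queries is therefore lost. The main theorem of \cite{BMSX25} says that the saving is possible all the same.

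\subsection{Results}

We give a new proof of that theorem. It consists of an upper bound and a matching lower bound, and nearly all of the difficulty lies in the former.

\begin{restatable}[Adaptive Algorithm]{theorem}{AdaptiveAlgo}
\label{thm:upper}
Let $G=(V,E)$ be a hidden graph with $n$ vertices and at most $m$ edges, where $m\ge 2$. Given $V$ and $m$, a randomized polynomial-time algorithm can find $E$, with zero error, using an expected $O(\frac{m\log n}{\log m})$ adaptive $\CC$-queries.
\end{restatable}

\begin{restatable}[Adaptive Lower Bound]{theorem}{AdaptiveLower}
\label{thm:lower}
Let $2\le m\le\binom n2-1$. If an algorithm reconstructs each graph with $n$ vertices and exactly $m$ edges with probability at least $1/2$, then on some such graph its expected number of $\CC$-queries is $\Omega(\frac{m\log n}{\log m})$.
\end{restatable}

The original proof of Theorem~\ref{thm:upper} estimates degrees and sorts the vertices into $O(\log\log m)$ degree classes with tuned thresholds. Edges between nearby classes are found by repeatedly sampling induced forests, with a separate binary search for leftover edges. Edges between distant classes are found one star at a time. The lowest class needs its own treatment in both situations. This makes four cases, each of which relies on Mazzawi's algorithm.

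Our proof has two steps, which are the same for every graph and every range of $m$.
\begin{enumerate}\itemsep0em
\item The bound holds for a bipartite graph with known sides, however many cycles it has (Lemma~\ref{lem:bipartite}).
\item We can afford to find a proper coloring whose class sizes decay quickly enough (Lemma~\ref{lem:coloring}) that the first step may be applied to \emph{every} pair of classes.
\end{enumerate}
The only outside ingredient is the classical solution of the coin-weighing problem, and we include its one-paragraph proof. The algorithm can also be run without knowing $m$. Our contribution is the proof of Theorem~\ref{thm:upper}. The proof of Theorem~\ref{thm:lower} in \cite{BMSX25} is already short, and we recount it only for completeness.

\paragraph{Paper Overview.}
Section~\ref{sec:prelim} contains coin weighing, its use on a batch of isolated edges, and the coloring. Section~\ref{sec:algorithm} solves the bipartite case and deduces Theorem~\ref{thm:upper}. Section~\ref{sec:lower} covers Theorem~\ref{thm:lower}.

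\subsection{Other Related Works}

Several ideas that we use have appeared before. The observation that $\CC$-queries count edges in forests is the starting point of \cite{BMSX25}, who also color known subgraphs in order to obtain induced stars. Reducing reconstruction to pairs of classes in an $O(\sqrt m)$-coloring goes back to Angluin and Chen \cite{AC08}. Grebinski and Kucherov \cite{GK00} used coin weighing to learn a bipartite matching from additive queries, and Lemma~\ref{lem:fan} adapts their idea. Chakrabarty and Liao \cite{CL24} applied it to pairs of independent sets in order to learn a partition from rank queries, which are $\CC$-queries to a disjoint union of cliques. Their distinction between thick and thin merges resembles our inequality~\eqref{eq:pair}.

Splitting at random until each item is alone, guided by the feedback ``none, one, or more'', is the tree protocol of Capetanakis \cite{Cap79} and of Tsybakov and Mikhailov \cite{TM78}. Nested random partitions have also been combined with coin weighing for additive queries on weighted graphs; see Kim \cite{Kim12}, who credits the construction to joint work with Choi. The step that we have not seen elsewhere is Claim~\ref{clm:fans}, which shows that an uneven splitting packs the edges of any bipartite graph into few induced star forests.

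Harviainen and Parviainen \cite{HP25} study a stronger oracle, which lists the components instead of counting them.

\section{Preliminaries}
\label{sec:prelim}

Graphs are simple and undirected, logarithms are to base $2$, and $[t]=\{1,\dots,t\}$. For $S\subseteq V$, let $\CC(S)$ be the number of components of $G[S]$ and put
\[
r(S)=|S|-\CC(S).
\]
One query determines $r(S)$, which is the number of edges in a spanning forest of $G[S]$. Since any two edges form a forest, we have the following fact. It is all that the algorithm needs from the oracle.

\begin{fact}
\label{fact:rank}
The value $r(S)$ tells us whether $G[S]$ has no edge, exactly one edge, or at least two edges. If $G[S]$ is a forest, then it has exactly $r(S)$ edges.
\end{fact}

\subsection{Useful Subroutines}

We begin with the theorem of Lindstr\"om \cite{Lin65} and Cantor and Mills \cite{CM66}. The proof is a version of Lindstr\"om's M\"obius function construction \cite{Lin71}.

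\begin{theorem}[Coin Weighing]
\label{thm:coins}
For $t\ge1$, an unknown vector $z\in\{0,1\}^t$ can be recovered deterministically, in polynomial time, from $O(t/\log(t+2))$ sums of the form $\sum_{i\in T}z_i$ with $T\subseteq[t]$.
\end{theorem}

\begin{proof}
Take the least $k$ with $k2^{k-1}\ge t$, so that $2^k=O(t/\log(t+2))$. Pad $z$ with zeros and index it by the $k2^{k-1}$ pairs $(A,i)$ with $A\subseteq[k]$ and $0\le i<|A|$. For each pair fix a family $\mathcal F_{A,i}$ of $2^i$ even-sized subsets of $A$. For each $B\subseteq[k]$, ask for the sum $y_B$ of all $z_{A,i}$ with $B\cap A\in\mathcal F_{A,i}$. In the expression $\sum_{B\subseteq A}(-1)^{|B|}y_B$, the coefficient of $z_{A,i}$ is $2^i$. The coefficient of $z_{A',i}$ is $0$ if $A\not\subseteq A'$, because toggling an element of $A\setminus A'$ in $B$ cancels the terms in pairs. Process the sets $A$ from largest to smallest. Subtracting the known terms with $A'\supsetneq A$ leaves $\sum_i2^iz_{A,i}$, whose binary digits are the $z_{A,i}$.
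\end{proof}

Let $I$ and $J$ be disjoint nonempty independent sets. A \emph{box} is a product $X\times Y$ with sides $X\subseteq I$ and $Y\subseteq J$. The edges in the box are the edges of $G[X\cup Y]$. A \emph{fan} is a set of boxes, each containing exactly one edge, which share one side and whose other sides are pairwise disjoint. Coin weighing lets us search all the boxes of a fan at once.

\begin{lemma}[Reconstructing a Fan]
\label{lem:fan}
Let $s=|I|+|J|$. The edges in a given fan of $t$ boxes can be found with $O(\frac{t\log s}{\log(t+2)})$ queries.
\end{lemma}

\begin{proof}
By symmetry, let the boxes be $X_1\times Y,\dots,X_t\times Y$, and let the $i$-th edge join $x_i\in X_i$ to $y_i\in Y$. Fix $Z\subseteq I\cup J$, and let $z_i\in\{0,1\}$ indicate whether both $x_i$ and $y_i$ lie in $Z$. For $T\subseteq[t]$, the set
\[
S_T=Z\cap\Big(Y\cup\bigcup_{i\in T}X_i\Big)
\]
induces exactly the edges $x_iy_i$ with $i\in T$ and $z_i=1$. These form a forest, since each has an endpoint $x_i$ of degree one. Hence $r(S_T)=\sum_{i\in T}z_i$, and Theorem~\ref{thm:coins} recovers $z$ with $O(t/\log(t+2))$ queries.

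Give the vertices of $I\cup J$ distinct names of $\lceil\log s\rceil$ bits, and let $B_b$ be the set of vertices whose $b$-th bit is $1$. Taking $Z=B_b\cup J$ reveals the $b$-th bit of every $x_i$, and taking $Z=I\cup B_b$ reveals the $b$-th bit of every $y_i$.
\end{proof}

The next lemma colors the graph before its edges are known. Greedy coloring alone would spend a query on every vertex, which is too much when $m\ll n$. We therefore first set aside all but $m$ vertices.

\begin{lemma}[Coloring]
\label{lem:coloring}
Suppose that $|E|\le m$ and $2\le m\le n^2$, and let $q=\lceil\log m\rceil$. With an expected $O(\frac{m\log n}{\log m})$ queries, we can partition $V$ into independent sets $P_1,\dots,P_q$ (possibly empty) and $I_1,\dots,I_k$ such that $1\le|I_j|\le4m/j^2$ for all $j$. In particular, $k\le2\sqrt m$.
\end{lemma}

\begin{proof}
Put each vertex independently in a uniformly random part $P_i$. The number $M$ of edges inside parts satisfies $M\le m$ and $\EX[M]\le m/q$. While some part is not independent, order its vertices, find its shortest non-independent prefix by binary search, and move the last vertex of that prefix to a set $W$. This vertex had a neighbor in its part, so each move removes at least one of the $M$ edges. Thus $|W|\le M\le m$, and the expected cost so far is $O(q+\frac mq\log n)=O(\frac{m\log n}{\log m})$.

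Now color $W$ greedily. Starting with empty sets $I_1,I_2,\dots$, add each $v\in W$ to the first $I_j$ with $r(I_j\cup\{v\})=0$. A vertex placed in $I_j$ costs $j$ queries and has at least $j-1$ neighbors placed before it. The total cost is therefore
\[
\sum_j j\,|I_j|\le|W|+m\le2m=O\Big(\frac{m\log n}{\log m}\Big).
\]
Renumber the nonempty sets $I_j$ in order of decreasing size, which cannot increase this sum. Then $\frac{j^2}2|I_j|\le\sum_{i\le j}i\,|I_i|\le2m$.
\end{proof}

\section{Adaptive Algorithm}
\label{sec:algorithm}

\subsection{Technical Overview for the Adaptive Algorithm}

\paragraph{Two independent sets.}
Suppose that $e$ edges run between $I$ and $J$. We split the box $I\times J$ at random, and keep splitting any piece that has two or more edges. After an expected $O(e)$ queries, each edge has a box of its own. Searching these boxes separately would cost a logarithmic number of queries per edge. Lemma~\ref{lem:fan} saves the required factor of $\log e$, provided that the boxes can be grouped into $e^{1-\Omega(1)}$ fans.

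To arrange this, each split cuts the $I$-side into four parts and the $J$-side into two. Early on there are few distinct $J$-sides, so we can group the boxes by $J$-side. Later, the vertices of $I$ are well separated, and a box is usually split only because a single vertex of $I$ still has two edges in it. Few vertices have enough edges for this to be likely, so we can then group the boxes by $I$-side.

\paragraph{Final algorithm.}
We run this procedure on every pair of color classes. Take $m\ge n$ for illustration. A pair with $s$ vertices then costs $O(1)$ queries per edge, plus an overhead of $O(s^{1/3})$. Lemma~\ref{lem:coloring} gives $O(m)$ pairs, and the decay of the class sizes makes the average overhead constant.

\subsection{A Key Subroutine}

\begin{lemma}[Reconstructing Bipartite Graphs]
\label{lem:bipartite}
Let $I$ and $J$ be disjoint nonempty independent sets, with $s$ vertices in total and an unknown number $e$ of edges between them. Algorithm~\ref{alg:bipartite} finds these edges with an expected $O(1+\frac{e\log s}{\log(e+2)})$ queries.
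\end{lemma}

Give each vertex of $I$ a random string over $\{0,1,2,3\}$ and each vertex of $J$ a random string over $\{0,1\}$. All symbols are uniform and independent, and they are drawn as they are needed. The first $\ell$ symbols partition $I$ into at most $4^\ell$ \emph{rows} and $J$ into at most $2^\ell$ \emph{columns} of level $\ell$. A box of level $\ell$ is the product of a row and a column of that level. It is the disjoint union of at most eight boxes of level $\ell+1$, its \emph{children}. Call a box \emph{crowded} if it contains at least two edges.

\begin{algorithm}[ht]
\caption{Finding the edges between two independent sets}
\label{alg:bipartite}
\KwIn{Disjoint nonempty independent sets $I$ and $J$.}
\KwOut{The edges between $I$ and $J$.}
$\mathcal B\gets\{I\times J\}$\;
\While{$\mathcal B\ne\emptyset$}{
Query each box in $\mathcal B$ to learn whether it has no edge, has one edge, or is crowded (Fact~\ref{fact:rank})\;
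Group the one-edge boxes either all by row or all by column, whichever gives fewer groups\;
Each group is a fan; output its edges using Lemma~\ref{lem:fan}\;
$\mathcal B\gets$ the children of the crowded boxes in $\mathcal B$\;
}
\end{algorithm}

If $e=0$, the algorithm stops after one query, so assume that $e\ge1$. We bound the number of crowded boxes and then the number of fans.

\begin{claim}
\label{clm:crowded}
The expected number of crowded boxes, over all levels, is at most $2e$.
\end{claim}

\begin{proof}
Say that a crowded box \emph{branches} if its edges do not all fall in the same child. Each branching strictly refines a partition of the $e$ edges, so at most $e-1$ boxes branch. Two distinct edges differ in at least one endpoint. Hence, conditioned on the first $\ell$ symbols of all strings, each crowded box of level $\ell$ branches with probability at least $1/2$. Summing over levels, the expected number of crowded boxes is at most twice the expected number that branch.
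\end{proof}

\begin{claim}
\label{clm:fans}
The number $F$ of fans formed by the algorithm satisfies $\EX[F]=O(e^{2/3})$.
\end{claim}

\begin{proof}
Let $f_\ell$ be the number of fans formed at level $\ell$. Let $c_\ell$ be the number of rows of level $\ell$ that are a side of a crowded box of that level. Grouping by column and grouping by row show, respectively, that
\[
f_\ell\le2^\ell\qquad\text{and}\qquad f_{\ell+1}\le4c_\ell.
\]
For $u\in I$, let $d_u$ be its number of neighbors in $J$, so that $\sum_ud_u=e$. A row counted by $c_\ell$ contains one of the following.
\begin{itemize}\itemsep0em
\item Two distinct vertices $u,u'$ with $d_u,d_{u'}\ge1$. There are at most $e^2$ such pairs in $I$, and each shares a row with probability $4^{-\ell}$.
\item A vertex $u$ with two neighbors in the same column. For a given $u$, this has probability at most $\min(1,d_u^22^{-\ell})\le d_u2^{-\ell/2}$.
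\end{itemize}
Therefore $\EX[c_\ell]\le e^24^{-\ell}+e\,2^{-\ell/2}$. With $h=\lceil\frac23\log e\rceil$, we obtain
\[
\EX[F]\le\sum_{\ell\le h}2^\ell+4\sum_{\ell\ge h}\big(e^24^{-\ell}+e\,2^{-\ell/2}\big)=O(e^{2/3}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bipartite}]
By Claim~\ref{clm:crowded}, the algorithm halts with probability $1$ and queries at most $1+16e$ boxes in expectation. This is within the stated bound because $e\le s^2$. Each edge passes from a box to a child until it is first alone, and at that level its box joins a fan. Hence every edge is found, and the fan sizes $t_1,\dots,t_F$ add up to $e$. Treating separately the fans with $t_i\ge(e+2)^{1/6}$ and the remaining fans gives
\[
\sum_{i=1}^F\frac{t_i}{\log(t_i+2)}\le\frac{6e}{\log(e+2)}+F\cdot(e+2)^{1/6}.
\]
By Claim~\ref{clm:fans}, the last term has expectation $O(e^{5/6})=O(e/\log(e+2))$. By Lemma~\ref{lem:fan}, the cost of all the fans is $O(\log s)$ times the left-hand side.
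\end{proof}

\subsection{Details of the Adaptive Algorithm}

It remains to add up the costs over the pairs of color classes.

\AdaptiveAlgo*

\begin{proof}
We may assume that $m\le n^2$, so that $\lambda=\frac{\log n}{\log m}\ge\frac12$. Color $G$ by Lemma~\ref{lem:coloring}, at expected cost $O(\lambda m)$, and run Algorithm~\ref{alg:bipartite} on every pair of nonempty classes. This finds exactly the edges of $G$.

Fix the coloring, and give each class $I$ the weight $w(I)=\min(|I|,m)^{1/3}$. There are $q+k=O(\sqrt m)$ classes, and their total weight is at most
\begin{equation}
\label{eq:weight}
q\,m^{1/3}+\sum_{j\le2\sqrt m}\Big(\frac{4m}{j^2}\Big)^{1/3}\le q\,m^{1/3}+6\sqrt m=O(\sqrt m).
\end{equation}
Consider a pair of classes $I,J$ with $s$ vertices and $e$ edges. Put $\sigma=\min(s,m)\ge2$, and note that $\frac{\log s}{\log\sigma}\le\max(1,\lambda)\le2\lambda$. Since $x/\log(x+2)$ is increasing for $x\ge0$, we may replace $e$ by $e+\sigma^{1/3}$ to get
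\begin{equation}
\label{eq:pair}
\frac{e\log s}{\log(e+2)}\le\frac{(e+\sigma^{1/3})\log s}{\log(\sigma^{1/3})}\le6\lambda\big(e+w(I)+w(J)\big).
\end{equation}
Sum this over the $O(m)$ pairs. The terms $e$ add up to at most $m$. Each class belongs to $O(\sqrt m)$ pairs, so by \eqref{eq:weight} the weights add up to $O(m)$. Lemma~\ref{lem:bipartite} now bounds the expected number of queries by $O(\lambda m)$, as required.

The work between consecutive queries takes polynomial time. To make the running time polynomial in the worst case, stop if the number of queries reaches $n^2$ and query every pair of vertices instead. This at most doubles the number of queries in any run.
\end{proof}

\paragraph{Unknown $m$.}
The algorithm uses $m$ only to choose $q$, and the analysis needs only that $q=\Theta(\log m)$. Since $G$ has at most $2r(V)$ non-isolated vertices, $r(V)\le|E|\le2r(V)^2$. We may therefore spend one query to set $q=\lceil\log(r(V)+2)\rceil$. Theorem~\ref{thm:upper} then holds with $m=\max(|E|,2)$, even though this value is not given.

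\section{Lower Bound}
\label{sec:lower}

Both hard families below, and the reasons that they are hard, come from \cite{BMSX25}.

\AdaptiveLower*

\begin{proof}
Suppose that the expected number of queries is at most $Q$ on every such graph, and let $\mathcal G$ be a family of $N\ge3$ of them. Cut the algorithm off when it would exceed $10Q$ queries. By Markov's inequality it still succeeds with probability at least $2/5$ on each graph. Fixing its random choices gives a deterministic algorithm that makes at most $D\le10Q$ queries and is correct on at least $2N/5>1$ members of $\mathcal G$. In particular, $D\ge1$.

If $m\le n$, let $\mathcal G$ consist of all $m$-edge graphs on $V$. Then $N=\binom{\binom n2}{m}\ge\max\{3,(\frac{n-1}2)^m\}$. Since $0\le r(S)\le m$, each query has at most $m+1$ possible answers. Thus $(m+1)^D\ge2N/5$, which gives $D=\Omega(\frac{m\log n}{\log m})$.

If $m>n$, it suffices to show that $D=\Omega(m)$. Let $k$ be the largest integer with $\binom k2\le m+1$. Then $3\le k\le n$ and $\binom k2\ge\frac12\binom{k+1}2>m/2$. Choose a graph $H$ on $V$ with $m+1$ edges that contains a $k$-clique $K$. Let $\mathcal G$ consist of the $N=\binom k2$ graphs $H-uv$ with distinct $u,v\in K$. A query $S$ can distinguish $H-uv$ from $H$ only if $S\cap K=\{u,v\}$, since it must contain $u$ and $v$, and a third vertex of $K$ would connect them. Consider the at most $D$ queries that the algorithm makes when answered according to $H$. All but at most $D$ members of $\mathcal G$ give the same answers, and so lead to the same output. Hence $2D\ge D+1\ge2N/5>m/5$.
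\end{proof}

\section{Conclusion and Open Questions}

The optimal bound for $\CC$-queries follows from greedy coloring, random splitting and coin weighing. Randomness enters in two places, the initial partition in Lemma~\ref{lem:coloring} and the strings that define the boxes. We do not know whether it is necessary.

\begin{question}[Derandomization]
Can a deterministic polynomial-time algorithm reconstruct every graph with $n$ vertices and at most $m$ edges from $O(\frac{m\log n}{\log m})$ $\CC$-queries?
\end{question}

Black et al.\ \cite{BMSX25} ask how few rounds of adaptivity an optimal algorithm can use. In our algorithm, all the fan queries can be postponed to a single final round, so only the coloring and the splitting are adaptive.

\begin{question}[Finding fans in few rounds]
Can the edges be isolated and grouped into fans in a constant number of rounds, while keeping the total number of queries optimal?
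\end{question}

\end{document}
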